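\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bD}{\mathbf D}
\newcommand{\bL}{\mathbf L}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sR}{\mathcal R}
\newcommand{\Qt}{\widetilde Q}
\newcommand{\Wt}{\widetilde W}
\newcommand{\Yt}{\widetilde Y}
\newcommand{\Wh}{\widehat W}
\newcommand{\Xh}{\widehat X}
\newcommand{\Fbar}{\overline F}

\title{Heavy traffic limits for shortest remaining processing time queues with arbitrary finite variance processing times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the heavy traffic behavior of the queue length in a $GI/GI/1$ shortest remaining processing time (SRPT) queue, assuming only that the processing times have finite variance. Earlier limit theorems with distribution dependent scaling require a continuous distribution with a rapidly or regularly varying tail. We identify the order of magnitude of the queue length for every distribution and show that, on this scale, it is approximated by an explicit functional of one Brownian motion, in finite time and in steady state. We then give necessary and sufficient conditions for tightness and for convergence. Exactly three kinds of limit occur. The first is the reflected Brownian motion of Puha, and this state space collapse holds if and only if the tail is rapidly varying. The second is the limit of Banerjee, Budhiraja and Puha. The third is new: it is deterministic, needs a different normalization, and holds at fixed times but not in the Skorohod space.
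\end{abstract}

\section{Introduction}

This paper concerns the number of jobs in a heavily loaded single server queue operating under the shortest remaining processing time (SRPT) discipline. Arrivals form a renewal process, processing times are independent and identically distributed, and the server always works, preemptively, on the job closest to completion.

No discipline holds fewer jobs than SRPT \cite{Sch}, so its queue length is a benchmark for all others. How small it is depends on the tail $\Fbar$ of the processing time $v$. For Poisson arrivals, Lin, Wierman and Zwart \cite{LWZ} found the growth rate of the steady state mean response time under conditions on that tail. A similar dependence appears in the fluid model of \cite{DGP}.

Under diffusion scaling with parameter $r$, the workload converges to a reflected Brownian motion $W^*$ \cite{IW}, whereas the queue length converges to zero if $v$ is unbounded \cite{GKP}. Puha \cite{Puha} introduced the factor $c^r=S^{-1}(r)$, where $S(x)=1/\E[v1_{\{v>x\}}]$. Her Theorem 3.1 states that $c^r$ times the diffusion scaled queue length converges to $W^*$, provided that $\Fbar$ is continuous and rapidly varying and $S^{-1}$ satisfies a rate condition. Ji and Puha \cite{JP} removed the rate condition, repaired a gap in the treatment of small jobs, and proved a measure valued version. Banerjee, Budhiraja and Puha \cite{BBP} treated continuous tails that are regularly varying with index less than $-2$. Their limit is an integral of coupled reflected Brownian motions, whose stationary law was found by Jin, Pena and Puha \cite{JPP}.

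These results leave open what happens for a general distribution with finite variance, whether $c^r$ is always the right correction, and whether other limits exist. We answer all three questions. Theorem \ref{thm:main} shows that the queue length is always of order
\[
b^r=\int_{x_0}^\infty\frac{r\wedge S(x)}{x^2}\,dx,
\]
where $x_0>0$ is a constant, and gives a Brownian approximation with error $o(b^r)$. The distribution may have atoms and an irregular tail. It may also depend on $r$, a case left for future work in \cite{BBP}. The order $b^r$ can be much larger than $r/c^r$. Theorems \ref{thm:process} and \ref{thm:tight} identify exactly when the scaling of \cite{Puha} gives a tight family, and describe its limit points. Theorem \ref{thm:class} lists all limits that can occur under any normalization. It shows that the tail conditions of \cite{JP} and \cite{BBP} are necessary for their conclusions, and that there is one further regime. Corollary \ref{cor:steady} treats the steady state. Infinite variance, for which the workload itself has no limit under this scaling, is not considered.

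We take two ideas from \cite{BBP}: the queue length is an integral of truncated workloads (see also \cite{SGH}), and each truncated workload is close to a reflected truncated netput process. The main difficulty is that, for a general distribution, the integral may be dominated by jobs much smaller than $c^r$. Their workload fluctuates on time scales far shorter than $r^2$, which the usual functional central limit theorem does not see. We handle this with an exponential bound that is uniform in the truncation level, and with a coupling to a single Brownian motion that is accurate on all relevant time scales at once.

Section \ref{sec:model} defines the model and Section \ref{sec:results} states the results. Section \ref{sec:proofs} derives them from four lemmas, which are proved in Section \ref{sec:verify} and the Appendix.

\subsection{Notation}

Let $\iota(t)=t$. We write $\bD$ for the Skorohod space on $[0,\infty)$, $\Rightarrow$ for convergence in distribution, and $O_P,o_P$ for orders of magnitude in probability. For $f\in\bD$ with $f(0)\ge0$, the Skorohod map is
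\[
\Gamma[f](t)=f(t)\vee\sup_{0\le s\le t}(f(t)-f(s)).
\]
It is $2$-Lipschitz for the uniform norm on each $[0,T]$. We have $\Gamma[f]\le\Gamma[g]$ if $g-f$ is nonnegative and nondecreasing, and $\Gamma[w+f]\le w+\Gamma[f]$ for constants $w\ge0$. Also, for $a\le t$,
\begin{equation}\label{eq:restart}
\Gamma[f](t)=\max\Big\{\Gamma[f](a)+f(t)-f(a),\ \sup_{a\le s\le t}(f(t)-f(s))\Big\}.
\end{equation}
Let $\bL$ be the $L^1$ space on $(0,\infty)$ with norm $\|f\|=\int_0^\infty|f(x)|x^{-2}dx$. A positive function $g$ is regularly varying with index $p\in\R$ if $g(zx)/g(x)\to z^p$ as $x\to\infty$ for all $z>0$. It is slowly varying if $p=0$, and rapidly varying if the same holds with $p=\pm\infty$; see \cite{BGT}.

\section{The stochastic model and state descriptor}\label{sec:model}

Jobs arrive at times $0<A_1<A_2<\cdots$, and $E(t)$ counts the arrivals in $(0,t]$. The gaps $u_i=A_{i+1}-A_i$, $i\ge1$, are i.i.d.\ copies of a variable $u$ with mean $1/\lambda$ and standard deviation $\sigma_a$. The processing times $v_i$ are i.i.d.\ copies of a positive variable $v$ with distribution function $F=1-\Fbar$ and standard deviation $\sigma_s$. Finitely many jobs are present at time zero. The initial state, $A_1$, $\{u_i\}$ and $\{v_i\}$ are mutually independent. The server works at rate one on a single job with least remaining processing time, ties being broken by order of arrival.

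The state descriptor $\sZ(t)$ has a unit atom at the remaining processing time of each job present at time $t$. Let $Q(t)$ be the queue length, $W(t)$ the workload, and
\[
W_x(t)=\int_{[0,x]}y\,\sZ(t)(dy),\qquad x>0.
\]
Let $\mathcal G$ be the set of $C^1$ functions $g$ on $(0,\infty)$ such that $g(x)$ and $xg'(x)$ are bounded. Since $g(y)=y\int_y^\infty(g(x)-xg'(x))x^{-2}dx$ for such $g$,
\begin{equation}\label{eq:parts}
\langle g,\sZ(t)\rangle:=\int g\,d\sZ(t)=\int_0^\infty W_x(t)\,\frac{g(x)-xg'(x)}{x^2}\,dx .
\end{equation}
In particular $Q(t)=\|W_\cdot(t)\|$. Thus an approximation of $W_\cdot(t)$ in $\bL$ describes both the queue length and the state descriptor.

For $x\in[0,\infty]$ set
\[
V_x(t)=\sum_{i\le E(t)}v_i1_{\{v_i\le x\}},\qquad \rho_x=\lambda\E[v1_{\{v\le x\}}],\qquad S(x)=\frac1{\E[v1_{\{v>x\}}]}\in(0,\infty].
\]
Write $\rho=\rho_\infty$, so that $\rho_x=\rho-\lambda/S(x)$, and let $S^{-1}(y)=\inf\{x\ge0:S(x)>y\}$.

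\section{Statement of the main results}\label{sec:results}

Consider a family of such queues indexed by an unbounded set $\sR\subset(1,\infty)$, with a superscript $r$ on the quantities of the $r$th system. Limits are taken as $r\to\infty$ in $\sR$, and tightness means tightness along every sequence tending to infinity. Throughout we assume that
\begin{equation}\label{eq:HT}
\lambda^r\to\lambda\in(0,\infty),\quad\sigma_a^r\to\sigma_a,\quad\sigma_s^r\to\sigma_s,\quad r(\rho^r-1)\to\kappa\in\R,
\end{equation}
where $\sigma^2:=\lambda(\sigma_a^2+\sigma_s^2)\in(0,\infty)$. We also assume that $\{(v^r)^2\}$ is uniformly integrable, and that $(E^r(r^2\cdot)-\lambda^rr^2\iota)/r$ converges in distribution to a driftless Brownian motion with variance $\lambda^3\sigma_a^2$. When $F$ does not depend on $r$, these are the heavy traffic conditions of \cite{Puha}. They imply (see \cite[Proposition A.1]{Puha}) that
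\begin{equation}\label{eq:FCLT}
\Xh^r:=\frac{V_\infty^r(r^2\cdot)-r^2\iota}{r}\Rightarrow X^*:=B+\kappa\iota .
\end{equation}
Here and below, $B$ and $B^r$ denote driftless Brownian motions with variance $\sigma^2$, started at zero. Where stated, we also assume that
\begin{equation}\tag{U}\label{eq:U}
\{(u^r)^2\}\text{ is uniformly integrable and }\{A_1^r\}\text{ is tight.}
\end{equation}
This holds, for example, if the arrival processes are obtained by rescaling time in a fixed renewal process with finite variance.

Let $x_0=1/(4\lambda)$ and
\begin{equation}\label{eq:H}
H^r(y)=\int_{x_0}^\infty\frac{y\wedge S^r(x)}{x^2}\,dx=\int_0^y\frac{ds}{x_0\vee(S^r)^{-1}(s)},\qquad b^r=H^r(r).
\end{equation}
Given $B^r$, set $U_x^r=0$ for $x<x_0$ and
\[
U_x^r=\Gamma\Big[W_x^r(0)+B^r+\Big(\frac\kappa r-\frac{\lambda}{S^r(x)}\Big)\iota\Big],\qquad x\ge x_0 .
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:U}. Suppose that $W^r(0)/r$ and $Q^r(0)/b^r$ are tight and that $\sZ^r(0)([0,x_0])/b^r\Rightarrow0$. Then, on an extension of the probability space, there are Brownian motions $B^r$, independent of the initial states, such that for all $\delta>0$ and $T<\infty$,
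\begin{equation}\label{eq:main}
\sup_{0\le t\le r^2T}\P\big(\|W_\cdot^r(t)-U_\cdot^r(t)\|>\delta b^r\big)\to0 .
\end{equation}
If $\kappa<0$, this also holds with $T=\infty$. In particular,
\[
Q^r(r^2t)=\int_{x_0}^\infty U_x^r(r^2t)\,\frac{dx}{x^2}+o_P(b^r).
\]
Moreover, for each $t>0$, the family $Q^r(r^2t)/b^r$ is tight in $(0,\infty)$, that is, bounded and bounded away from zero in probability.
\end{theorem}

The same $B^r$ serves for all $t$, so the theorem approximates the finite dimensional distributions. The form of $b^r$ has a simple explanation. Jobs of size at most $x$ see spare capacity about $\lambda/S^r(x)$, so their workload is of order $S^r(x)$ until it reaches the order $r$ of the total workload.

In the next three theorems, $F$ does not depend on $r$ and has unbounded support. Then $H=H^r$ is a fixed concave function, and its right derivative satisfies $H'(r)=1/c^r$ for large $r$, where $c^r=S^{-1}(r)\to\infty$. Set
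\[
\Qt^r(t)=\frac{c^rQ^r(r^2t)}r,\quad\Wh^r(t)=\frac{W^r(r^2t)}r,\quad\Wt_z^r(t)=\frac{W^r_{zc^r}(r^2t)}r,\quad\theta^r(z)=\frac r{S(zc^r)} .
\]
As in \cite{BBP}, let $\widetilde\sZ^r(t)$ have an atom of mass $c^r/r$ at $y/c^r$ for each unit atom $y$ of $\sZ^r(r^2t)$. Then \eqref{eq:parts} also holds for $\widetilde\sZ^r$ and $\Wt^r$. The following one-sided growth condition turns out to govern tightness: for some $p_0>1$ and $C<\infty$,
\begin{equation}\tag{P}\label{eq:P}
S(zx)\le Cz^{p_0}S(x)\qquad\text{whenever }0<z\le1\text{ and }zx\ge x_0 .
\end{equation}

\begin{theorem}\label{thm:process}
Assume \eqref{eq:P} and that $\theta^r\to\theta$ almost everywhere, where $\theta$ takes values in $[0,\infty]$. Suppose that $(\Wt_\cdot^r(0),\Wh^r(0))\Rightarrow(w,W_0)$ in $\bL\times\R$, where $w$ vanishes almost everywhere on $\{\theta=\infty\}$. Take $X^*$ independent of $(w,W_0)$, and let
\[
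W^*=\Gamma[W_0+X^*],\qquad W_z^*=\Gamma[w(z)+X^*-\lambda\theta(z)\iota],
\]
with $W_z^*=0$ if $\theta(z)=\infty$. Then, in $\bD\times\bD$,
\[
(\Qt^r,\Wh^r)\Rightarrow\Big(\int_0^\infty W_z^*\,\frac{dz}{z^2},\ W^*\Big),
\]
and the limit is continuous. More generally, for $g\in\mathcal G$, the same holds with $\langle g,\widetilde\sZ^r\rangle$ in place of $\Qt^r$ and $(g(z)-zg'(z))W_z^*$ in place of $W_z^*$.
\end{theorem}

The functions $\theta^r$ are monotone, so they always converge almost everywhere along a subsequence. Theorem \ref{thm:process} does not use \eqref{eq:U}, and it contains the main theorem of \cite{Puha}. Indeed, if $\Fbar$ is rapidly varying, then \eqref{eq:P} holds, $\theta=\infty$ on $(0,1)$ and $\theta=0$ on $(1,\infty)$; see Section \ref{sec:class}. The initial conditions of \cite{Puha} say that $o_P(r/c^r)$ jobs lie below a level $(1-o(1))c^r$ and that $o_P(r)$ work lies above a level $(1+o(1))c^r$. They give $w=W_01_{[1,\infty)}$, so the limit is $(W^*,W^*)$.

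For the converse results, $r$ must range over a full half line.

\begin{theorem}\label{thm:tight}
Assume \eqref{eq:U}, let $\sR=(1,\infty)$, and let the systems start empty. The following are equivalent:
\begin{enumerate}
\item[(i)] condition \eqref{eq:P} holds;
\item[(ii)] $\Qt^r$ is tight in $\bD$, with continuous limit points;
\item[(iii)] $\Qt^r(1)$ is tight;
\item[(iv)] $Q^r(r^2\cdot)/b^r$ is tight in $\bD$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:class}
Assume \eqref{eq:U}, let $\sR=(1,\infty)$, and let the systems start empty. There exist $\alpha^r>0$ such that $Q^r(r^2t)/\alpha^r$ converges in distribution for every $t>0$, to limits that are not all zero, if and only if $H$ is regularly varying. Its index $\gamma$ then lies in $[0,1]$, and there are three cases.
\begin{enumerate}
\item[(a)] $\gamma=1$. This occurs if and only if $\Fbar$ is rapidly varying. Then $b^r\sim r/c^r$ and $\Qt^r\Rightarrow W^*=\Gamma[X^*]$ in $\bD$.
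\item[(b)] $0<\gamma<1$. This occurs if and only if $\Fbar$ is regularly varying with index $-p-1$, where $p=1/(1-\gamma)$. Then $b^r\sim r/(\gamma c^r)$ and $\Qt^r\Rightarrow\int_0^\infty\Gamma[X^*-\lambda z^{-p}\iota]z^{-2}dz$ in $\bD$.
\item[(c)] $\gamma=0$. This occurs, in particular, if $\Fbar$ is regularly varying with index $-2$. Then $b^rc^r/r\to\infty$ and, for every $t>0$,
\[
\frac{Q^r(r^2t)}{b^r}\Rightarrow\frac{\sigma_a^2+\sigma_s^2}2 .
\]
\end{enumerate}
Some normalization gives a nonzero limit in $\bD$ if and only if {\rm(a)} or {\rm(b)} holds. Some normalization gives $Q^r(r^2t)/\alpha^r\Rightarrow W^*(t)$ for all $t>0$ if and only if {\rm(a)} holds.
\end{theorem}

For continuous $F$, the convergence statements in (a) and (b) are those of \cite{Puha,JP} and \cite{BBP}. Case (a) now also covers, for instance, geometric processing times. If $\P(v=2^k)$ is proportional to $2^{-3k}$, $k\ge0$, then $\Qt^r$ is tight but no normalization converges. The first corollary illustrates case (c), and the second describes the steady state.

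\begin{corollary}
In the setting of Theorem \ref{thm:class}, let $\Fbar(x)\sim x^{-2}(\ln x)^{-\beta}$ with $\beta>1$. Then, for every $t>0$,
\[
\frac{Q^r(r^2t)}{(\ln r)^{\beta+1}}\Rightarrow\frac{\sigma_a^2+\sigma_s^2}{4(\beta+1)},
\]
whereas $r/c^r\sim(\ln r)^\beta/2$.
\end{corollary}

\begin{proof}
We have $1/S(x)=x\Fbar(x)+\int_x^\infty\Fbar\sim2x^{-1}(\ln x)^{-\beta}$, so $S^{-1}(y)\sim2y(\ln y)^{-\beta}$. By \eqref{eq:H}, $H(y)\sim(\ln y)^{\beta+1}/(2\beta+2)$. Now apply Theorem \ref{thm:class}(c).
\end{proof}

\begin{corollary}\label{cor:steady}
Assume \eqref{eq:U} and $\kappa<0$. Suppose that the $r$th system, started empty, satisfies $Q^r(t)\Rightarrow Q^r(\infty)$ as $t\to\infty$. Then the Prohorov distance between the laws of
\[
\frac{Q^r(\infty)}{b^r}\qquad\text{and}\qquad\frac r{b^r}\int_{x_0}^\infty\sup_{s\ge0}\Big(X^*(s)-\frac{\lambda r}{S^r(x)}s\Big)\frac{dx}{x^2}
\]
tends to zero. If in addition $F$ is fixed, \eqref{eq:P} holds and $\theta^r\to\theta$ almost everywhere, then
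\[
\frac{c^rQ^r(\infty)}r\Rightarrow\int_0^\infty\sup_{s\ge0}\big(X^*(s)-\lambda\theta(z)s\big)\frac{dz}{z^2},
\]
where the supremum is zero if $\theta(z)=\infty$.
\end{corollary}

For $\theta(z)=z^{-p}$, this is the stationary law found in \cite{JPP} for the limit in \cite{BBP}. So the heavy traffic and long time limits can be interchanged.

\begin{proof}
By time reversal and Brownian scaling, $\|U_\cdot^r(r^2t)\|/b^r$ has the law of the second variable in the first display, with the supremum restricted to $s\le t$. Apply \eqref{eq:main} with $T=\infty$, and let $t\to\infty$ for fixed $r$. For the last claim, substitute $x=zc^r$. For $\mu>0$, the variable $\sup_s(B(s)-\mu s)$ is monotone and continuous in $\mu$ and has mean $\sigma^2/(2\mu)$. So the integrands converge in mean, and Lemma \ref{lem:H} below justifies dominated convergence.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

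We first state the four lemmas on which the proofs rest. From now on we usually omit the superscript $r$ on processes and on $S$, while $\lambda$ denotes the limit in \eqref{eq:HT}. All estimates are for sufficiently large $r$. Fix $T<\infty$; when $\kappa<0$ we also allow $T=\infty$. The constants $C<\infty$ and $\eta>0$ may change from line to line. They may depend on $T$, but not on $r$, on the level $x$, or on the times involved.

For $w\ge0$ and $x\in[x_0,\infty]$ define
\begin{gather*}
\ell_x=r\wedge S(x),\qquad M_x=V_x-\rho_x\iota,\\
Y_x^w=\Gamma[w+V_x-\iota],\qquad U_x^w=\Gamma\big[w+B^r+(\kappa/r-\lambda/S(x))\iota\big].
\end{gather*}
We write $Y_x$ and $U_x$ when $w=W_x(0)$. Since $x/S(x)\le\E[v^2]$,
\begin{equation}\label{eq:xl}
x_0\le x\le C\ell_x\qquad\text{for }x\in[x_0,r].
\end{equation}
Let $\mu_x$ be either of the drifts $\rho_x-1$ and $\kappa/r-\lambda/S(x)$. The two differ by $o(1/\ell_x)$, uniformly in $x$. Also
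\begin{equation}\label{eq:drift}
\mu_xh\le C\ell_x-\eta h/\ell_x,\qquad0\le h\le r^2(T+1).
\end{equation}
To see this, let $K_0=1+4(|\kappa|+1)/\lambda$. If $\kappa<0$ or $S(x)\le r/K_0$, then $\mu_x\le-\eta/\ell_x$. Otherwise $T<\infty$ and $\ell_x\ge r/K_0$, so both $\mu_xh$ and $h/\ell_x$ are at most $C\ell_x$.

The first lemma is the only place where the SRPT dynamics enter.

\begin{lemma}\label{lem:reduce}
Let $q=\sZ(0)([0,x_0])$ and $\Lambda(t)=\sup_{0\le s\le t}\big(E(t)-E(s)-2\lambda(t-s)\big)$. For all $t\ge0$,
\[
\|W_\cdot(t)-Y_\cdot(t)1_{[x_0,r]}\|\le2(\Lambda(t)+q+1)+\ln(r/x_0)+W(t)/r .
\]
Moreover, $\P(\sup_{a\le t\le a+1}\Lambda(t)>y)\le Ce^{-\eta y}$ for all $a,y\ge0$.
\end{lemma}

\begin{lemma}\label{lem:tail}
For $x\in[x_0,r]$, $0\le a\le r^2T$ and $y>0$,
\begin{equation}\label{eq:tail}
\P\Big(\sup_{a\le t\le a+\ell_x^2}Y_x^0(t)>y\ell_x\Big)\le Ce^{-\eta y}.
\end{equation}
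The same bound holds for $U_x^0$, for all $x\in[x_0,\infty]$. Also $\P(Y_\infty^0(a)>yr)\le C/y$.
\end{lemma}

For $T<\infty$, a union bound over at most $1+Tr^2/\ell_x^2$ intervals gives
\begin{equation}\label{eq:sup}
\E\sup_{t\le r^2T}Y_x^0(t)\le C\ell_x\ln(er/\ell_x),\qquad x\in[x_0,r],
\end{equation}
and likewise for $U_x^0$.

\begin{lemma}\label{lem:couple}
Assume \eqref{eq:U}. One can construct $B^r$ from the arrival times, the processing times and independent auxiliary variables so that the following holds. For any deterministic $a=a^r\ge0$, $x=x^r\ge x_0$ and $h=h^r$ with $h/\sqrt{\ln r}\to\infty$,
\[
\sup_{a\le s\le a+h}|M_x(s)-M_x(a)-B^r(s)+B^r(a)|=O_P(\sqrt h).
\]
If $S(x)\to\infty$, the left side is $o_P(\sqrt h)$.
\end{lemma}

\begin{lemma}\label{lem:H}
We have $b^r/\ln r\to\infty$. If $F$ is fixed with unbounded support, then \eqref{eq:P} holds if and only if $H(y)=O(yH'(y))$ as $y\to\infty$. In that case $r/c^r\le b^r\le Cr/c^r$, and $S(zc^r)\le Cz^{p_0}r$ for $x_0/c^r\le z<1$.
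\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}

Take $B^r$ from Lemma \ref{lem:couple}.

\emph{Step 1: a single level.} We claim that there are $\varepsilon^r\to0$ such that, for all $w\ge0$, $x\in[x_0,r]$ and $t\le r^2T$,
\begin{equation}\label{eq:level}
\E|Y_x^w(t)-U_x^w(t)|\le\varepsilon^r(w+\ell_x)+C\ln r .
\end{equation}
Write $\ell=\ell_x$ and $L=w+\ell$. We have $|Y_x^w-U_x^w|\le w+Y_x^0+U_x^0$. So, by \eqref{eq:tail}, the variables $|Y_x^w(t)-U_x^w(t)|/L$ are uniformly integrable. This proves \eqref{eq:level} when $L<\ln r$. It remains to show that these variables tend to zero in probability along any sequence of choices of $(r,w,x,t)$ with $r\to\infty$ and $L\ge\ln r$. Passing to a subsequence, we may assume that $\ell$ is bounded or that $\ell\to\infty$.

Fix $K\ge1$, and put $h=KL\ell$ and $a=(t-h)^+$. By \eqref{eq:xl}, $h\ge\eta\ln r$, so Lemma \ref{lem:couple} applies. If $\ell$ is bounded, then $\sqrt h=o(L)$. If $\ell\to\infty$, then $S(x)\to\infty$ and $\sqrt h\le\sqrt KL$. In either case, the increments of $M_x$ and $B^r$ on $[a,t]$ differ uniformly by $o_P(L)$. The two drifts contribute a further difference $o(h/\ell)=o(L)$.

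Now express $Y_x^w(t)$ and $U_x^w(t)$ by \eqref{eq:restart}. The second entries of the two maxima differ by $o_P(L)$. If $a=0$, so do the first entries. If $a>0$, then $t-a=h\le r^2T$, and by \eqref{eq:drift} both first entries are at most
\[
w+Y_x^0(a)+U_x^0(a)+B^r(t)-B^r(a)+C\ell-\eta KL+o_P(L).
\]
The Brownian increment has standard deviation at most $\sigma\sqrt KL$. By \eqref{eq:tail} and Chebyshev's inequality, the limit superior of the probability that this expression is positive tends to zero as $K\to\infty$. Negative first entries do not affect the maxima, because the second entries are nonnegative. Letting $K\to\infty$ proves \eqref{eq:level}.

\emph{Step 2: integration.} Condition on the initial state, take $w=W_x(0)$ in \eqref{eq:level}, and integrate. By \eqref{eq:parts} and \eqref{eq:H},
\[
\E\Big[\int_{x_0}^r|Y_x(t)-U_x(t)|\frac{dx}{x^2}\ \Big|\ \sZ(0)\Big]\le\varepsilon^r(Q(0)+b^r)+C\ln r .
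\]
Furthermore $\int_r^\infty U_x(t)x^{-2}dx\le(W(0)+U_\infty^0(t))/r$ and $W(t)\le W(0)+Y_\infty^0(t)$. Lemmas \ref{lem:reduce} and \ref{lem:tail} now give
\[
\|W_\cdot(t)-U_\cdot(t)\|\le2q+o_P(b^r)+O_P(\ln r),
\]
where the orders are uniform in the deterministic time $t\le r^2T$. Since $q=o_P(b^r)$ and $\ln r=o(b^r)$, this proves \eqref{eq:main}.

\emph{Step 3: the order of magnitude.} Let $\mathcal Q^r(t)=\int_{x_0}^\infty U_x^0(r^2t)x^{-2}dx$. Then $\mathcal Q^r(t)\le\|U_\cdot(r^2t)\|\le Q(0)+\mathcal Q^r(t)$. By Lemma \ref{lem:tail} and Minkowski's inequality,
\begin{equation}\label{eq:L2}
\E[\mathcal Q^r(t)^2]\le C(b^r)^2,\qquad t\le T.
\end{equation}
For a lower bound, fix $t>0$ and let
\[
\xi=\sup_{s\le1}\big(B(s)-(|\kappa|(1\vee\sqrt t)+\lambda)s\big),
\]
which is positive almost surely. Put $\ell'_x=(r\sqrt t)\wedge S(x)$. Looking back from $r^2t$ over an interval of length $(\ell'_x)^2$ shows that $U_x^0(r^2t)/\ell'_x$ stochastically dominates $\xi$. Consider the probability measure $\ell'_xx^{-2}dx/H^r(r\sqrt t)$ on $[x_0,\infty)$. Under it, the set $\{x:U_x^0(r^2t)\le\varepsilon\ell'_x\}$ has expected measure at most $\P(\xi\le\varepsilon)$. By Markov's inequality,
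\begin{equation}\label{eq:lower}
\P\big(\mathcal Q^r(t)\le\tfrac\varepsilon2H^r(r\sqrt t)\big)\le2\P(\xi\le\varepsilon).
\end{equation}
Since $H^r(r\sqrt t)\ge(1\wedge\sqrt t)b^r$, the last assertion of the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:process}}

Fix $T<\infty$. Let $\Yt_z^r(t)=Y_{zc^r}(r^2t)/r$ if $x_0\le zc^r\le r$, and let $\Yt^r_z=0$ otherwise. The convergence of $\Wt_\cdot^r(0)$ in $\bL$ gives
\[
\frac{c^rq}r\le2\int_0^{2x_0/c^r}\Wt_z^r(0)\frac{dz}{z^2}\Rightarrow0 .
\]
By Lemma \ref{lem:reduce}, $\sup_{t\le r^2T}\Lambda(t)=O_P(\ln r)$. By Lemma \ref{lem:H}, $(c^r/r)\ln r\to0$. Also $\sup_{t\le T}\Wh^r(t)$ is tight, by \eqref{eq:FCLT}. Hence Lemma \ref{lem:reduce} yields
\begin{equation}\label{eq:WY}
\sup_{t\le T}\|\Wt_\cdot^r(t)-\Yt_\cdot^r(t)\|\Rightarrow0 .
\end{equation}

For $\varepsilon\in(0,1)$, define
\[
\Psi_z^\varepsilon(w,f)=\Gamma[w(z)+f-\lambda\theta(z)\iota]\,1_{\{z\ge\varepsilon,\ \theta(z)<\infty\}}.
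\]
This map is Lipschitz from $\|w\|+\sup_{t\le T}|f(t)|$ to $\sup_{t\le T}\|\cdot\|$. By dominated convergence it sends continuous $f$ to continuous $\bL$-valued paths. So, by \eqref{eq:FCLT} and independence,
\begin{equation}\label{eq:CMT}
\big(\Psi^\varepsilon(\Wt^r(0),\Xh^r),\Wh^r\big)\Rightarrow\big(\Psi^\varepsilon(w,X^*),W^*\big).
\end{equation}

Next we compare $\Yt_z^r$ with $\Psi_z^\varepsilon(\Wt^r(0),\Xh^r)$ for a fixed $z\ge\varepsilon$ at which $\theta^r(z)\to\theta(z)$. For $x=zc^r$,
\[
M_\infty(t)-M_x(t)=\sum_{i\le E(t)}\Big(v_i1_{\{v_i>x\}}-\frac1{S(x)}\Big)+\frac{E(t)-\lambda^rt}{S(x)} .
\]
Since $\E[v^21_{\{v>x\}}]\to0$, Doob's inequality shows that this is $o_P(r)$ uniformly on $[0,r^2T]$. If $\theta(z)<\infty$, the two processes therefore differ by $o_P(1)$ uniformly on $[0,T]$. If $\theta(z)=\infty$, they differ by at most $\Wt_z^r(0)+o_P(1)$, by \eqref{eq:sup}, and $\int_{\{\theta=\infty\}}\Wt_z^r(0)z^{-2}dz\Rightarrow0$. For every $z$, both processes lie between $0$ and $\Wh^r$. Bounded convergence on the events $\{\sup_{t\le T}\Wh^r(t)\le K\}$ gives
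\begin{equation}\label{eq:large}
\int_\varepsilon^\infty\sup_{t\le T}\big|\Yt_z^r(t)-\Psi_z^\varepsilon(\Wt^r(0),\Xh^r)(t)\big|\frac{dz}{z^2}\Rightarrow0 .
\end{equation}

Finally, by \eqref{eq:sup} and Lemma \ref{lem:H},
\[
\int_0^\varepsilon\sup_{t\le T}\Yt_z^r(t)\frac{dz}{z^2}\le\int_0^\varepsilon\Wt_z^r(0)\frac{dz}{z^2}+I^r_\varepsilon,\qquad\text{where}\quad\E I_\varepsilon^r\le C\int_0^\varepsilon z^{p_0-2}\ln(e/z)\,dz .
\]
Both terms vanish in probability as $r\to\infty$ and then $\varepsilon\to0$. The same bound holds for $W_z^*$, with $w$ in place of $\Wt^r(0)$, by the Brownian version of \eqref{eq:sup} and Fatou's lemma. In particular $W_\cdot^*$ is a continuous $\bL$-valued process. The right side of \eqref{eq:parts} is a bounded linear functional on $\bL$. So the theorem follows from these bounds, \eqref{eq:WY}--\eqref{eq:large} and the converging together theorem \cite[Theorem 3.2]{Bil}. \qed

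\subsection{Proof of Theorem \ref{thm:tight}}

Assume (i). By Helly's theorem, every sequence $r\to\infty$ has a subsequence to which Theorem \ref{thm:process} applies. This gives (ii), and (iv) follows from Lemma \ref{lem:H}. Clearly (ii) implies (iii). Under (iii), the last assertion of Theorem \ref{thm:main} gives $b^r=O(r/c^r)$, which is (i) by Lemma \ref{lem:H}.

Assume (iv). The variable $\xi$ in \eqref{eq:lower} is the same for all $t\le1$. Choose $\varepsilon$ with $\P(\xi\le\varepsilon)\le1/8$. By \eqref{eq:main} and \eqref{eq:lower}, for each $t\in(0,1)$,
\[
\liminf_{r\to\infty}\P\big(Q^r(r^2t)\ge\tfrac\varepsilon4H(r\sqrt t)\big)\ge3/4 .
\]
Since $Q^r(0)=0$, tightness in $\bD$ provides $t\in(0,1)$ such that
\[
\limsup_{r\to\infty}\P\big(Q^r(r^2t)>\tfrac\varepsilon8H(r)\big)\le1/4.
\]
Therefore $H(r\sqrt t)\le H(r)/2$ for all large $r$. By concavity,
\[
H(r\sqrt t)\le H(r)-H(r\sqrt t)\le rH'(r\sqrt t).
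\]
Lemma \ref{lem:H} now gives (i). \qed

\subsection{Proof of Theorem \ref{thm:class}}\label{sec:class}

Since $H$ is concave and increasing, its index, if it exists, lies in $[0,1]$.

\emph{Cases (a) and (b).} Let $0<\gamma\le1$. By Karamata's theorem and the monotone density theorem, $H$ has index $\gamma$ if and only if $S^{-1}$ has index $1-\gamma$, and then $yH'(y)\sim\gamma H(y)$. Inverting, this is equivalent to $S$ having index $p=1/(1-\gamma)\in(1,\infty]$. See \cite[Sections 1.5, 1.7 and 2.4]{BGT}. In turn, $S$ has index $p$ if and only if $\Fbar$ has index $-p-1$. For $p<\infty$ this is Karamata's theorem for truncated moments \cite[Section 1.6]{BGT}. For $p=\infty$, either condition gives $x\Fbar(x)S(x)\to1$, because for $z>1$,
\[
\frac1z\Big(\frac1{S(x)}-\frac1{S(zx)}\Big)\le x\Fbar(x)\le\frac1{S(x)}\le\sum_{k\ge0}z^{k+1}x\Fbar(z^kx).
\]
In these cases \eqref{eq:P} holds by Lemma \ref{lem:H}. Since $S(z'c^r)\le r<S(z''c^r)$ for $z'<1<z''$, we also have $\theta^r(z)\to z^{-p}$ for $z\ne1$. Theorem \ref{thm:process} gives the stated limits.

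\emph{The mean.} Let $m(t,\mu)=\E\sup_{s\le t}(B(s)-\mu s)$. Spitzer's identity states that $m(t,\mu)=\int_0^t\E(B(s)-\mu s)^+\,ds/s$. Differentiating twice gives
\begin{equation}\label{eq:m}
\partial_t^2m(t,\mu)=-\frac\sigma{2\sqrt{2\pi}}\,t^{-3/2}e^{-\mu^2t/(2\sigma^2)} .
\end{equation}
Also $m(s^2t,\mu/s)=s\,m(t,\mu)$ for $s>0$, and hence $\mu\,m(t,\mu)\to\sigma^2/2$ as $\mu\to\infty$. For $k\in\R$ put
\[
\Phi_k(r,t)=r\int_{x_0}^\infty m\Big(t,\frac{\lambda r}{S(x)}-k\Big)\frac{dx}{x^2}.
\]
By time reversal and scaling,
\begin{equation}\label{eq:scale}
\E\mathcal Q^r(t)=\Phi_\kappa(r,t),\qquad\Phi_{\kappa/s}(r,t)=\Phi_\kappa(rs,t/s^2).
\end{equation}
Let $\nu^r$ be the image of the probability measure $\ell_xx^{-2}dx/b^r$ on $[x_0,\infty)$ under $x\mapsto r/S(x)$. We regard it as a measure on the compact space $[0,\infty]$. Then
\begin{align}
\frac{\Phi_k(r,t)}{b^r}&=\phi_k(t,\nu^r),\qquad\text{where }\ \phi_k(t,\nu)=\int(1\vee\vartheta)\,m(t,\lambda\vartheta-k)\,\nu(d\vartheta),\label{eq:phi}\\
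\frac{H(ry)}{H(r)}&=\int(1\vee\vartheta)(y\wedge\vartheta^{-1})\,\nu^r(d\vartheta).\label{eq:Hnu}
\end{align}
The integrands take the values $\sigma^2/(2\lambda)$ and $1$, respectively, at $\vartheta=\infty$. They are then positive and continuous on $[0,\infty]$, the first one jointly in $(k,\vartheta)$.

\emph{Case (c).} If $\Fbar$ has index $-2$, then $S$ and $S^{-1}$ have index $1$. So $H'$ has index $-1$ and $H$ is slowly varying.

Now let $H$ be slowly varying. Then $yH'(y)\le2(H(y)-H(y/2))=o(H(y))$, so $b^rc^r/r\to\infty$. By \eqref{eq:Hnu} with $y<1$, every limit point of $\nu^r$ is carried by $[1/y,\infty]$. Thus $\nu^r$ converges to the point mass at $\infty$, and
\[
\frac{\E\mathcal Q^r(t)}{b^r}\to\frac{\sigma^2}{2\lambda}=\frac{\sigma_a^2+\sigma_s^2}2 .
\]

It remains to bound the variance. By time reversal, $\mathcal Q^r(t)$ has the law of
\[
\int_{x_0}^\infty\max_{s\le r^2t}(B(s)+\mu_xs)\frac{dx}{x^2},\qquad\mu_x=\frac\kappa r-\frac\lambda{S(x)}.
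\]
Let $\tau_x$ be the almost surely unique maximizer. The derivative of this functional with respect to the increment of $B$ at time $s$ is $\int_{x_0}^\infty1_{\{\tau_x>s\}}x^{-2}dx$. The Gaussian Poincar\'e inequality, applied on a finite time grid whose mesh then tends to zero, gives
\[
\operatorname{Var}\mathcal Q^r(t)\le\sigma^2\int_{x_0}^\infty\!\int_{x_0}^\infty\E[\tau_x\wedge\tau_{x'}]\frac{dx\,dx'}{(xx')^2}.
\]
We have $\E\tau_x\le C\ell_x^2$. Indeed, $\tau_x\le r^2t$ always. If $S(x)\le r/K_0$, then $\mu_x\le-\eta/\ell_x$, and $\tau_x$ is at most the last zero of $B+\mu_x\iota$, which has mean $\sigma^2/\mu_x^2$. Since $\int_{x_0}^\infty1_{\{S(x)>y\}}x^{-2}dx=H'(y)$, it follows that
\[
\operatorname{Var}\mathcal Q^r(t)\le C\int_{x_0}^\infty\!\int_{x_0}^\infty(\ell_x\wedge\ell_{x'})^2\frac{dx\,dx'}{(xx')^2}=2C\int_0^ryH'(y)^2dy=o(H(r)^2).
\]
The last step uses $yH'(y)=o(H(y))$ and $H(r)\to\infty$. Theorem \ref{thm:main} now proves (c).

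\emph{Necessity.} Suppose that $Q^r(r^2t)/\alpha^r$ converges in distribution for all $t$ in a dense subset of $(0,\infty)$, to limits that are not all zero. By Theorem \ref{thm:main}, $\alpha^r/b^r$ is bounded away from $0$ and $\infty$, and $\mathcal Q^r(t)/\alpha^r$ has the same limits. By \eqref{eq:L2} the means converge, and by \eqref{eq:phi} their limits are positive. The means are concave in $t$, by \eqref{eq:m}. Hence there is a positive function $\psi$ such that
\[
\Phi_\kappa(r,t)/\alpha^r\to\psi(t)\qquad\text{for all }t>0.
\]
Let $\nu$ be any limit point of $\nu^r$. By \eqref{eq:scale} and \eqref{eq:phi}, for all $s,t>0$,
\[
\frac{\phi_{\kappa/s}(t,\nu)}{\phi_{\kappa/s}(1,\nu)}=\lim_{r\to\infty}\frac{\Phi_\kappa(rs,t/s^2)}{\Phi_\kappa(rs,1/s^2)}=\frac{\psi(t/s^2)}{\psi(1/s^2)} .
\]
Letting $s\to\infty$ gives
\begin{equation}\label{eq:unique}
\frac{\phi_0(t,\nu)}{\phi_0(1,\nu)}=\lim_{s\to\infty}\frac{\psi(t/s^2)}{\psi(1/s^2)},
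\end{equation}
and the right side does not depend on $\nu$. By \eqref{eq:m}, $t^{3/2}\partial_t^2\phi_0(t,\nu)$ is a fixed nonzero multiple of
\[
\int_{[0,\infty)}(1\vee\vartheta)e^{-\lambda^2\vartheta^2t/(2\sigma^2)}\nu(d\vartheta).
\]
By uniqueness of Laplace transforms, $\phi_0(\cdot,\nu)$ determines $\nu$ on $[0,\infty)$, and then also its mass at $\infty$. So any two limit points are proportional and, being probability measures, equal. Thus $\nu^r$ converges. By \eqref{eq:Hnu}, $H(ry)/H(r)$ has a positive limit for each $y>0$. Hence $H$ is regularly varying \cite[Theorem 1.4.1]{BGT}.

A nonzero limit in $\bD$ gives convergence at a dense set of times, so $H$ is regularly varying. It also gives (iv) of Theorem \ref{thm:tight}, which rules out case (c) by Lemma \ref{lem:H}.

Finally, if the limit at each $t$ has the law of $W^*(t)$, then $\psi(t)=m(t,-\kappa)$. The right side of \eqref{eq:unique} is then $\sqrt t$, which is also the value of the left side for the point mass at $0$. So $\nu$ is that point mass, and \eqref{eq:Hnu} gives $\gamma=1$. \qed

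\section{Verification of Lemmas \ref{lem:reduce}, \ref{lem:tail} and \ref{lem:H}}\label{sec:verify}

We use the following restart repeatedly. Fix $a,h\ge0$ and put
\[
R(a)=A_{E(a)+1}-a,\qquad(u'_k,v'_k)=(u_{E(a)+k},v_{E(a)+k}),\qquad n=E(a+h)-E(a).
\]
The index $E(a)$ is a stopping time for the filtration generated by $A_1$ and the pairs $(u_i,v_i)$. So the pairs $(u'_k,v'_k)$ are i.i.d.\ and independent of the preceding ones and of $R(a)$. The $k$th arrival after $a$ has size $v'_k$ and occurs at time $a+R(a)+u'_1+\dots+u'_{k-1}$. In particular, given $R(a)$, the count $n$ is a stopping time for the primed sequence.

Since $e^y\le1+y+y^2$ for $y\le1$, we have $\E e^{\eta(1-3\lambda u/2)}\le1$ for small $\eta$. The event $\{n>j\}$ implies $u'_1+\dots+u'_j\le h$. So Chernoff's bound gives
\begin{equation}\label{eq:count}
\P\big(n>\tfrac32\lambda h+y\big)\le Ce^{-\eta y}\quad(y\in\R),\qquad\E n\le C(1+h).
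\end{equation}
If $f(u,v)$ has mean zero, Doob's inequality and Wald's identity then give
\begin{equation}\label{eq:wald}
\E\max_{k\le n}\Big(\sum_{i\le k}f(u'_i,v'_i)\Big)^2\le C(1+h)\,\E[f(u,v)^2].
\end{equation}

\subsection{Reduction to reflected processes}

\begin{proof}[Proof of Lemma \ref{lem:reduce}]
We first check the comparison of \cite{BBP},
\begin{equation}\label{eq:sandwich}
Y_x\le W_x\le Y_x+x,
\end{equation}
to make clear that it does not need continuity of $F$. The lower bound holds because $W_x$ receives all arrivals of size at most $x$ and decreases at rate at most one.

For the upper bound, suppose that $W_x(t)>0$. Let $\tau=\sup\{s\le t:W_x(s)=0\}$, with $\tau=0$ if the set is empty. On $[\tau,t]$ the server works only on jobs with remaining time at most $x$. So no larger job is reduced to level $x$ during $(\tau,t]$. If $\tau=0$, then $W_x(t)=W_x(0)+V_x(t)-t\le Y_x(t)$. If $\tau>0$, then $W_x=0$ just before $\tau$. The jobs counted by $W_x(\tau)$ are then at most the job that was in service and a job arriving at $\tau$. Therefore
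\[
W_x(t)\le x+V_x(t)-V_x(\tau-)-(t-\tau)\le x+Y_x(t).
\]

Now take $x=x_0$, and let $j$ be the number of arrivals in $[\tau,t]$. At most $q+1+j$ jobs have remaining time at most $x_0$ at some moment of $[\tau,t]$. They occupy the server throughout that interval, so $t-\tau\le x_0(q+1+j)$. Since $2\lambda x_0=1/2$,
\[
j\le\Lambda(t)+2\lambda(t-\tau)\le\Lambda(t)+\tfrac12(q+1+j).
\]
Consequently
\[
\int_0^{x_0}W_x(t)\frac{dx}{x^2}\le\sZ(t)([0,x_0])\le q+1+j\le2(\Lambda(t)+q+1).
\]
By \eqref{eq:sandwich}, the range $[x_0,r]$ contributes at most $\ln(r/x_0)$ to the norm. The range $(r,\infty)$ contributes at most $W(t)/r$. This proves the first claim.

For the second claim, note that
\[
\sup_{a\le t\le a+1}\Lambda(t)\le\sup_{k\ge0}\big(E(a+1)-E((a-k)^+)-2\lambda(k-1)\big).
\]
By \eqref{eq:count}, the $k$th term exceeds $y$ with probability at most $Ce^{-\eta(y+\lambda k/2)}$. Summing over $k$ completes the proof.
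\end{proof}

\subsection{Bounds that are uniform in the truncation level}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Let $D_x[a,a']=\sup_{a\le s\le t\le a'}(M_x(t)-M_x(s))$. We first show that there is $\beta_0>0$ such that, for $x_0\le x<\infty$, $0<\beta\le\beta_0/x$ and $y\in\R$,
\begin{equation}\label{eq:drawup}
\P(D_x[a,a+h]>y)\le C\exp(C\beta^2h-\beta y/2).
\end{equation}
The variables $\zeta_k=v'_k1_{\{v'_k\le x\}}-\rho_xu'_k$ are i.i.d.\ and at most $x$. They have mean zero and variance at most $C$. Set $J_0=0$ and $J_k=(J_{k-1}+\zeta_k)^+$. If $(s,t]$ contains exactly the arrivals $i,\dots,k$ after $a$, then $t-s\ge u'_i+\dots+u'_{k-1}$. Hence
\begin{equation}\label{eq:DJ}
M_x(t)-M_x(s)\le v'_k1_{\{v'_k\le x\}}+\zeta_i+\dots+\zeta_{k-1},
\end{equation}
and so $D_x[a,a+h]\le x+\max_{k\le n}J_k$.

Let $g(y)=\cosh(\beta y^+)$, with $\beta x\le1$. This function is $C^1$ and nondecreasing, with $g''\le\beta^2g$ almost everywhere and $g(y+x)\le eg(y)$. Taylor's formula gives $\E g(y+\zeta_k)\le e^{C\beta^2}g(y)$. Thus $e^{-C\beta^2k}g(J_k)$ is a supermartingale, and
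\[
\P\Big(\max_{k\le j}J_k>y\Big)\le2\exp(C\beta^2j-\beta y).
\]
For $y\ge0$, take $j=\lfloor3\lambda h/2+y\rfloor$ and use \eqref{eq:count} to obtain
\[
\P(D_x[a,a+h]>x+y)\le Ce^{-\eta y}+2\exp\big(C\beta^2(h+y)-\beta y\big).
\]
Since $\beta\le\beta_0/x_0$ and $\beta x\le\beta_0$, this implies \eqref{eq:drawup} when $\beta_0$ is small enough.

Write $\ell=\ell_x$. Classify the starting point $s$ in the definition of $\Gamma$ by the least integer $j\ge0$ with $s\ge a-j\ell^2$. By \eqref{eq:drift},
\[
\sup_{a\le t\le a+\ell^2}Y_x^0(t)\le\sup_{j\ge0}\Big(D_x[(a-j\ell^2)^+,a+\ell^2]+C\ell-\eta j\ell\Big).
\]
By \eqref{eq:xl}, we may take $\beta=\varepsilon/\ell$ in \eqref{eq:drawup}, with $\varepsilon$ a small constant. The probability in \eqref{eq:tail} is then at most
\[
\sum_{j\ge0}C\exp\Big(C\varepsilon^2(j+1)-\frac\varepsilon2(y-C+\eta j)\Big).
\]
For small enough $\varepsilon$, this is at most a constant times $e^{-\varepsilon y/2}$, which proves \eqref{eq:tail}. For Brownian motion, \eqref{eq:drawup} holds for every $\beta>0$, because $\Gamma[B]$ has the law of $|B|$. The same argument therefore applies to $U_x^0$ for all $x\in[x_0,\infty]$.

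Finally take $x=\infty$ in \eqref{eq:DJ}. By \eqref{eq:wald} and $\E\max_{k\le n}(v'_k)^2\le\E[v^2]\,\E n$, we get $\E D_\infty[a,a+h]^2\le C(1+h)$. Classify starting points dyadically and use \eqref{eq:drift} with $\ell_\infty=r$. For large $y$,
\[
\P(Y_\infty^0(a)>yr)\le\sum_{j\ge0}\P\Big(D_\infty[(a-2^jr^2)^+,a]>(y-C+\eta2^j)r\Big)\le\sum_{j\ge0}\frac{C2^j}{(y+2^j)^2}\le\frac Cy .\qedhere
\]
\end{proof}

\subsection{The normalizing function}

\begin{proof}[Proof of Lemma \ref{lem:H}]
Given $\varepsilon>0$, uniform integrability provides $K\ge x_0$ with $\E[v^21_{\{v>K\}}]\le\varepsilon$ for all $r$. Then $S(x)\ge x/\varepsilon$ for $x\ge K$, and so $b^r\ge\varepsilon^{-1}\ln(\varepsilon r/K)$. This proves the first claim.

Assume \eqref{eq:P}. Since $S\le y$ on $[0,S^{-1}(y))$, we have $S(zS^{-1}(y))\le Cz^{p_0}y$ for $x_0/S^{-1}(y)\le z<1$. For large $y$, \eqref{eq:H} then gives
\[
H(y)\le\frac y{S^{-1}(y)}\Big(1+C\int_0^1z^{p_0-2}dz\Big)=O(yH'(y)).
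\]
The inequality $yH'(y)\le H(y)$ holds by concavity.

Conversely, suppose that $H(y)\le C_1yH'(y)$ for large $y$. Enlarging $C_1$, we may assume that $C_1>1$ and that this holds for all $y>0$. Then $y^{-1/C_1}H(y)$ is nondecreasing. So, for $y\le y'$,
\[
yH'(y)\le H(y)\le(y/y')^{1/C_1}H(y')\le C_1(y/y')^{1/C_1}y'H'(y').
\]
Let $x_0\le x\le x'$, $y<S(x)$ and $y'=S(x')$. Then $H'(y)\ge1/x$ and $H'(y')\le1/x'$. Letting $y\uparrow S(x)$ gives $x'/x\le C_1(S(x')/S(x))^{1-1/C_1}$. This is \eqref{eq:P} with $p_0=C_1/(C_1-1)$.
\end{proof}

\appendix
\section{Appendix: Coupling of the truncated load processes}

Here we prove Lemma \ref{lem:couple}. The construction uses quantile coupling on blocks, a classical device in strong approximation; see, for example, \cite{Maj}. Let
\[
N_x(t)=\sum_{i\le E(t)}\big(v_i1_{\{v_i\le x\}}-\rho_xu_i\big),\qquad N=N_\infty .
\]
The summands have mean zero. Since $\sum_{i\le E(t)}u_i=t+R(t)-R(0)$,
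\begin{equation}\label{eq:MN}
M_x(t)=N_x(t)+\rho_x(R(t)-R(0)).
\end{equation}

\emph{Local limits.} Lorden's inequality \cite{Lor} states that the mean residual life of a renewal process without delay is at most $\E[u^2]/\E[u]$ at all times. With \eqref{eq:U}, it shows that $R(t)$ is tight, uniformly in $r$ and $t$. For any $a=a^r\ge0$ and $h=h^r\to\infty$, we claim that
\begin{equation}\label{eq:local}
\sup_{a\le s\le a+h}R(s)=o_P(\sqrt h),\qquad\frac{N(a+h\,\cdot)-N(a)}{\sqrt h}\Rightarrow B .
\end{equation}
The supremum is at most $R(a)\vee\max_{k\le n}u'_k$. So the first claim follows from \eqref{eq:count} and \eqref{eq:U}. For the second, $R(a)=o_P(h)$ and the weak law of large numbers give $(E(a+h\,\cdot)-E(a))/h\Rightarrow\lambda\iota$. The variables $v'_k-\rho u'_k$ have uniformly integrable squares, and their variance tends to $\sigma^2/\lambda$. Donsker's theorem for triangular arrays and a random time change give the claim.

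\emph{Construction.} Let $d=\sqrt{\ln r}$ and $\Delta_k=N((k+1)d)-N(kd)$ for $k\ge0$. Let $\mathcal F_k$ be generated by $A_1$, the pairs $(u_i,v_i)$ with $i\le E(kd)$, and $k$ independent auxiliary uniform variables, one for each earlier block. Given $\mathcal F_k$, the law of $\Delta_k$ is $\pi_{R(kd)}$, where $\pi_y$ is the law of $N(d)/1$ when $A_1=y$.

By Wald's identities, $\pi_y$ has mean zero and variance $\operatorname{Var}(v-\rho u)\,\E[E(d)\mid A_1=y]$, and
\[
\E[E(d)\mid A_1=y]=\lambda^r\big(d-y+\E[R(d)\mid A_1=y]\big).
\]
By Lorden's inequality, the variance is therefore at most $Cd$ for all $y$, and it is $(\sigma^2+o(1))d$ uniformly in $y\le\sqrt d$. For such $y$, the proof of \eqref{eq:local} also gives the central limit theorem for $\pi_y$. Weak convergence together with convergence of second moments implies $L^2$ convergence of quantile functions. So the squared $L^2$ distance between the quantile functions of $\pi_y$ and of the normal law $\mathcal N(0,\sigma^2d)$ is $o(d)$ uniformly in $y\le\sqrt d$. It is at most $Cd$ for all $y$.

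Using the next auxiliary variable to split atoms, write $\Delta_k$ as the $\omega_k$-quantile of $\pi_{R(kd)}$, where $\omega_k$ is uniform on $(0,1)$, independent of $\mathcal F_k$, and $\mathcal F_{k+1}$-measurable. Let $G_k$ be the $\omega_k$-quantile of $\mathcal N(0,\sigma^2d)$. The $G_k$ are then i.i.d.\ normal, and the $\Delta_k-G_k$ are martingale differences. Moreover,
\[
\sup_k\E(\Delta_k-G_k)^2\le o(d)+Cd\,\sup_k\P(R(kd)>\sqrt d)=o(d).
\]
Set $B^r(kd)=G_0+\dots+G_{k-1}$, and interpolate with independent Brownian bridges.

\emph{Error bound.} Let $h/d\to\infty$. The interval $[a,a+h]$ contains at most $1+h/d$ grid points $kd$. By Doob's inequality, the oscillation of $N-B^r$ over these points is $o_P(\sqrt h)$. By \eqref{eq:local}, the increments of $N$ over subintervals of length at most $d$ are uniformly $o_P(\sqrt h)$. The same is true of $B^r$. Hence
\begin{equation}\label{eq:NB}
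\sup_{a\le s\le a+h}|N(s)-N(a)-B^r(s)+B^r(a)|=o_P(\sqrt h).
\end{equation}

It remains to pass from $N$ to $N_x$. Apply \eqref{eq:wald} to $f(u,v)=v1_{\{v>x\}}-\lambda^ru/S(x)$. Its second moment is bounded. It tends to zero if $S(x)\to\infty$, by uniform integrability and the inequality
\[
\E[v^21_{\{v>x\}}]\le K/S(x)+\E[v^21_{\{v>K\}}],\qquad K>0.
\]
So the oscillation of $N-N_x$ on $[a,a+h]$ is $O_P(\sqrt h)$, and it is $o_P(\sqrt h)$ if $S(x)\to\infty$. Together with \eqref{eq:MN}, \eqref{eq:local} and \eqref{eq:NB}, this proves Lemma \ref{lem:couple}. \qed

\end{document}
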